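# The second moment of symmetric square L-functions in spectral windows of length T^{5/26}

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\{u_j\}$ be an orthonormal basis of Hecke–Maass cusp forms for $SL_2(\mathbb Z)$, with Laplace eigenvalues $1/4+t_j^2$ and Hecke eigenvalues $\lambda_j(n)$. Let $\alpha_j=|\rho_j(1)|^2/\cosh(\pi t_j)=t_j^{o(1)}$ be the harmonic weights. We seek the mean Lindelöf bound for the second moment of $L(\mathrm{sym}^2u_j,1/2)$ over $T<t_j\le T+G$, with $G$ as small as possible.

Lam [L] (for holomorphic forms) and Tang and Xu [TX] obtained this bound for $G\ge T^{1/3+\varepsilon}$. Khan and Young [KY] reached $G\ge T^{1/5+\varepsilon}$, and Frolenkov [F] gave a second proof. Balkanova and Frolenkov [BF2] list $1/5$ as the current record in September 2026, and we know of no later improvement. We lower the exponent to $5/26=1/5-1/130$.

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. For every sufficiently small $\varepsilon>0$, and all $T\ge2$, $T^{5/26}\le G\le T$ and real $|U|\le T^\varepsilon$,*
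$$\sum_{T<t_j\le T+G}\alpha_j\,|L(\mathrm{sym}^2u_j,\tfrac12+iU)|^2\ll_\varepsilon T^{1+C_0\varepsilon}G .$$

In the critical range, the proofs in [KY] and [F] both lead to a sum of the shape
$$\sum_{n\asymp N}|L(\tfrac12,\chi_n)|^2\,e\big(F(n/N)^{1/4}\big),\qquad N=T^2/G^4,\quad F=T/G,$$
which must be $O(F^{3/2+\varepsilon})$. Both discard the oscillation and use the bound $N^{1+\varepsilon}$. This is the source of the exponent $1/5$, and the Lindelöf hypothesis for $L(1/2,\chi_n)$ would not improve that step.

To go further one needs cancellation at $F=N^{2/3}$. For the analogous sum of coefficients of two cusp forms, Huang, Sun and Zhang [HSZ] proved the bound $N^{3/4+\varepsilon}F^{2/5}$, which is nontrivial only for $F<N^{5/8}$. For the sums needed here we prove the bound $N^{7/8}F^{1/6+\varepsilon}$ (Theorem 2), which stays nontrivial up to $F=N^{3/4}$.

The new ingredient is a bilinear estimate, Proposition 5. It iterates van der Corput's two processes on sums with arbitrary coefficients $b(m)\overline{b(m+q\ell)}$, using short shifts in the spirit of Huxley's subdivision method. The iteration ends with a mean value over $m$, which is where Heath-Brown's fourth moment for quadratic characters is needed.

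The reduction in Section 5 follows the strategy of [F]. The use of the delta method and two Voronoi summations in Section 4, and the first application of Cauchy's inequality, follow [ASS] and [HSZ].

## 2. Tools

### 2.1. Conventions and oscillatory integrals

Put $e(x)=e^{2\pi ix}$ and $\delta=1/100$. We take $\varepsilon$ small and $T$ large. We write $X\preccurlyeq Y$ for $X\ll T^{O(\varepsilon)}Y$, where the constant in the exponent is absolute. A quantity is *negligible* if it is $O(T^{-A})$ with $A$ as large as we please. Negligible errors are omitted from formulas. All size parameters are bounded by fixed powers of $T$.

A smooth function of positive variables is *inert* if
$$\mathbf x^{\mathbf j}\partial^{\mathbf j}w\ll_{\mathbf j}T^{O(\varepsilon)(1+|\mathbf j|)}\quad\text{for all }\mathbf j.$$
A *weight* is an inert function supported in a box $x_i\asymp X_i$.

For a real function $\phi$ we write $\phi\simeq\mathbf x^{\boldsymbol\beta}$ if
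$$\phi=\lambda\,\mathbf x^{\boldsymbol\beta}(1+E),\qquad \mathbf x^{\mathbf j}\partial^{\mathbf j}E\ll_{\mathbf j}T^{-\varepsilon}\quad\text{for all }\mathbf j\ge\mathbf 0,$$
on every fixed enlargement of the box. Here $\lambda\ne0$ is independent of $\mathbf x$. We say that $\phi$ has *size* $Y$ if $|\phi|\asymp Y$. This class is closed under products and substitutions, and under differentiation in a variable with nonzero exponent.

**Lemma 1.** (a) *Let $w$ be supported in an interval of length $O(D)$, with $w^{(j)}\ll_j T^{O(\varepsilon)(1+j)}D^{-j}$. Suppose that $|\phi'|\gg Y/D$ and $\phi^{(j)}\ll_jY/D^j$ for $j\ge2$ on this interval. Then*
$$\int w\,e(\phi)\ll_A D\,(T^{O(\varepsilon)}/Y)^A\qquad(A\ge1).$$
*In particular the integral is negligible unless $Y\preccurlyeq1$. The latter conclusion also holds for $\sum_nw(n)e(\phi(n))$ if $D\gg T^\delta$ and $|\phi'|\le1/2$.*

(b) *Let $w(t,\mathbf x)$ be a weight with $t\asymp D$. Let $\phi\simeq t^{-\sigma}\mathbf x^{\boldsymbol\beta}$ have size $Y\gg T^\delta$, where $\sigma\neq0,-1$ is fixed. Then*
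$$I=\int w(t,\mathbf x)\,e(\phi(t,\mathbf x)-yt)\,dt$$
*is negligible, with rapid decay in $y$, unless $y$ has the sign of $\partial_t\phi$ and $|y|\asymp Y/D$. In that range*
$$I=DY^{-1/2}\,e(\phi^*(|y|,\mathbf x))\,w^*(|y|,\mathbf x).$$
*Here $w^*$ is a weight and $\phi^*$ is the critical value of $\phi-yt$. Moreover $\phi^*\simeq(|y|^\sigma\mathbf x^{\boldsymbol\beta})^{1/(1+\sigma)}$, and $\phi^*$ has size $Y$.*

*Proof.* Part (a) is repeated integration by parts, preceded by Poisson summation in the case of the sum. The first claim of (b) follows from (a). The formula for $I$ is the stationary phase theorem with parameters [KPY, Main Theorem].

It remains to describe $\phi^*$. If $E=0$, the critical point is $t_0=|\sigma\lambda\mathbf x^{\boldsymbol\beta}/y|^{1/(1+\sigma)}$ and the critical value is $(1+\sigma)\lambda\mathbf x^{\boldsymbol\beta}t_0^{-\sigma}$. Rescale all variables to size $1$. The critical point is nondegenerate, so by the implicit function theorem a general $E$ changes both quantities, and each of their derivatives, by $O(T^{-\varepsilon})$. ∎

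### 2.2. Zagier's series

Let $\rho_c(n)=\#\{x\bmod 2c:x^2\equiv n\bmod 4c\}$ and $\upsilon_c(n)=\sum_{d\mid c}\mu(c/d)\rho_d(n)$. These vanish unless $n\equiv0,1\pmod4$. For such $n$, detecting the congruence by additive characters gives
$$\upsilon_c(n)=\frac1c\sum_{a\bmod c}^{*}\ \sum_{\substack{x\bmod 2c\\x\equiv n\,(2)}}e\Big(\frac{a(x^2-n)}{4c}\Big).\tag{1}$$

For $\Re s>2$ put $A_s(n)=\sum_c\upsilon_c(n)c^{-s}$. Then $\zeta(2s)A_s(n)$ is Zagier's $L$-series. By [Z, Proposition 3] we have $A_s(0)=\zeta(2s-1)/\zeta(2s)$. If $n=Dl^2$, with $D$ a fundamental discriminant or $1$, then
$$A_s(n)=\frac{L(s,\chi_D)}{\zeta(2s)}\sum_{d\mid l}\mu(d)\chi_D(d)d^{-s}\sigma_{1-2s}(l/d).\tag{2}$$

Call $s$ *admissible* if $\Re s=1/2+\varepsilon$ and $|s|\preccurlyeq1$. Note that $\overline{A_s(n)}=A_{\bar s}(n)$.

Heath-Brown [HB, Theorem 2] proved that
$$\sum_{|D|\le X}|L(\sigma+it,\chi_D)|^4\ll (X(1+|t|))^{1+\varepsilon}$$
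for fixed $\sigma\in[1/2,1)$. Hence (2) gives, for admissible $s$,
$$\sum_{1\le n\le X}|A_s(n)|^4\preccurlyeq X,\qquad\sum_{1\le n\le X}|A_s(n)|^2\preccurlyeq X,\qquad A_s(l^2)\preccurlyeq1.\tag{3}$$

**Lemma 2.** *Let $W(c,\mathbf x)$ be a weight with $c\asymp C$. There are weights $W_\tau(\mathbf x)$ such that, for $1\le n\le T^{O(1)}$,*
$$\sum_c\upsilon_c(n)W(c,\mathbf x)=C^{1/2}\int_{|\tau|\preccurlyeq1}A_{1/2+\varepsilon+i\tau}(n)W_\tau(\mathbf x)\,d\tau+O\big(T^{O(\varepsilon)}C\,\mathbf 1_{n=\square}\big).$$

*Proof.* Apply Mellin inversion in $c$ and move the contour to $\Re s=1/2+\varepsilon$. By (2), the only possible pole is at $s=1$. It occurs only for square $n$, and the residue of $A_s(n)$ there is $\preccurlyeq1$. The rapid decay of the Mellin transform truncates the integral. ∎

### 2.3. Voronoi summation

For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z)$ with $c>0$, put
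$$\vartheta_\gamma(\kappa,\nu)=\frac1{\sqrt{2c}}\sum_{\substack{x\bmod2c\\x\equiv\kappa\,(2)}}e\Big(\frac{ax^2-2x\nu+d\nu^2}{4c}\Big).$$
This depends on $\kappa$ and $\nu$ only modulo $2$, as the shift $(x,\nu)\to(x+2d,\nu+2)$ shows. In sums over reduced residues $a\bmod c$, we let $\gamma$ be any such matrix with first column $(a,c)$.

A Voronoi formula for Zagier's series is due to Balkanova and Frolenkov [BF1]. We prove a version that treats all moduli alike.

**Lemma 3.** *Let $s$ be admissible, $\kappa\in\{0,1\}$, $N\le T^3$ and $c\le T^{-\delta}N^{1/2}$. Let $\phi$ be smooth and supported on $x\asymp N$, with $\phi^{(j)}\ll_jT^{j+1}$. Then*
$$\begin{aligned}\sum_{n\equiv\kappa\,(4)}A_s(n)e\Big(\frac{an}{4c}\Big)\phi(n)&=\frac{\vartheta_\gamma(\kappa,0)}c\int\phi(x)W_0(x,c)\,dx\\&\quad+\sum_\pm\sum_{1\le m\le T^{10}}\frac{\vartheta_\gamma(\kappa,m)A_s(m)}{c^{1/2}(mN)^{1/4}}e\Big(\frac{-dm}{4c}\Big)\int\phi(x)e\Big(\pm\frac{\sqrt{mx}}{2c}\Big)W_\pm(x,m,c)\,dx.\end{aligned}$$
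*The functions $W_0,W_\pm$ are inert and independent of $a$, $d$ and $\phi$.*

*Proof.* Let $\theta_\kappa(z)=\sum_{x\equiv\kappa\,(2)}e(x^2z/4)$. Since $\gamma z=a/c-1/(c(cz+d))$, Poisson summation modulo $2c$ gives
$$\theta_\kappa(\gamma z)=\sqrt{-i(cz+d)}\sum_{\nu=0,1}\vartheta_\gamma(\kappa,\nu)\theta_\nu(z).$$

For $r\in\mathbb Q$ with denominator $\operatorname{den}r$, let $g_\kappa(r)$ be the mean value of the periodic function $e(rx^2/4)$ over $x\equiv\kappa\pmod 2$. Then $\theta_\kappa(r+z)=(g_\kappa(r)+o(1))(-2iz)^{-1/2}$ as $z\to0$ nontangentially. For $u=cr+d\ne0$ we therefore have
$$g_\kappa(\gamma r)=|u|^{-1/2}e\Big(-\frac{\operatorname{sgn}u}8\Big)\sum_\nu\vartheta_\gamma(\kappa,\nu)g_\nu(r),\qquad\operatorname{den}\gamma r=|u|\operatorname{den}r.\tag{4}$$

Suppose first that $\Re s>2$. Let $\Psi$ be smooth, with $\Psi$ and all its derivatives $O((1+|t|)^{-2})$. Since $g_\kappa(r+1)=e(\kappa/4)g_\kappa(r)$, Poisson summation and (1) give
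$$\sum_{r\in\mathbb Q}\frac{g_\kappa(r)\Psi(r)}{(\operatorname{den}r)^{s}}=\sum_{n\equiv\kappa\,(4)}A_s(n)\int\Psi(t)e(nt/4)\,dt.\tag{5}$$

Take $\Psi(t)=\frac14\int\phi(x)e(x(a/c-t)/4)\,dx$, so that the right side of (5) is the sum in the lemma. On the left, the term $r=a/c$ equals $2^{-3/2}c^{-s-1/2}\vartheta_\gamma(\kappa,0)\int\phi$. In the other terms, replace $r$ by $\gamma r$, use (4), and apply (5) again. They sum to
$$\frac1{4c}\sum_{m\in\mathbb Z}\vartheta_\gamma(\kappa,m)A_s(m)e\Big(\frac{-dm}{4c}\Big)J(m),$$
where
$$J(m)=\int_{\mathbb R}|u|^{-s-1/2}e\Big(\frac{mu}{4c}-\frac{\operatorname{sgn}u}8\Big)\int\phi(x)e\Big(\frac x{4cu}\Big)dx\,du.$$
For $\Re s>1/2$, the function $J$ is the Fourier transform of a smooth function whose derivatives of all orders are integrable. So $J$ decays rapidly, and the identity continues analytically to admissible $s$.

We have
$$J(0)=2\Gamma(s-\tfrac12)\sin(\pi s/2)\int\phi(x)\Big(\frac{\pi x}{2c}\Big)^{1/2-s}dx.$$
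Together with the term $r=a/c$, this gives the term containing $W_0$.

For $m\neq0$, put $Z=\sqrt{|m|N}/c\ge T^\delta$. Insert a smooth dyadic partition in $v=|u|\sqrt{|m|/N}$, and on each piece integrate over $u$ first. The phase $(mu+x/u)/4c$ is stationary only when $m>0$ and $u=\pm\sqrt{x/m}$, where it equals $\pm\sqrt{mx}/2c$.

Away from these points, Lemma 1(a) saves any power of $Z(v+1/v)$. Near them, stationary phase [KPY, Main Theorem] gives $Z^{-1/2}e(\pm\sqrt{mx}/2c)(N/m)^{1/4-s/2}$ times an inert function, with an error saving any power of $Z$. Finally, integration by parts in $x$ removes the terms $m>T^{10}$. ∎

**Lemma 4.** (a) *If $q=ck$ and $n\equiv0,1\pmod 4$, then*
$$\sum_{a\bmod c}^{*}e\Big(\frac{-aq^2-dn}{4c}\Big)\vartheta_\gamma(q,n)=(-1)^{kn}\sqrt{c/2}\;\upsilon_c(n).$$

(b) *We have $|\vartheta_\gamma|\le1$. Fix $\kappa,\nu,\nu'\in\{0,1\}$. There is a function $\mathcal C$ modulo $4c$, with $\sum_{r\bmod 4c}|\mathcal C(r)|\ll c^{1+\varepsilon}$, such that for $n\equiv\nu$ and $m\equiv\nu'\pmod4$,*
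$$\sum_{a\bmod c}^{*}\vartheta_\gamma(\kappa,n)\overline{\vartheta_\gamma(\kappa,m)}\,e\Big(\frac{-d(n-m)}{4c}\Big)=\mathcal C(n-m).$$

*Proof.* (a) The shift $x\to x+q$ gives $\vartheta_\gamma(q,n)=e(aq^2/4c)(-1)^{kn}\vartheta_\gamma(0,n)$. Writing $x=-2dy$ gives
$$\vartheta_\gamma(0,n)=(2c)^{-1/2}\sum_{y\bmod c}e\Big(\frac{d(2y+n)^2}{4c}\Big).$$
Now use (1).

(b) In the double sum over $x,x'$ for the product, put $x=x'+2y$. The sum over $x'$ vanishes unless $2ay\equiv\nu-\nu'\pmod c$. Evaluating the at most two remaining terms gives
$$\vartheta_\gamma(\kappa,\nu)\overline{\vartheta_\gamma(\kappa,\nu')}=\begin{cases}\frac12e\big((\nu-\nu')(cd+2\kappa)/4\big),&c\text{ odd},\\[2pt] \frac12\big(1+(-1)^{c/2+\kappa+\nu}\big)\mathbf 1_{\nu=\nu'},&c\text{ even}.\end{cases}$$
In particular $|\vartheta_\gamma|\le1$. Call the right side $\beta(d)$; it has period $4$. We may take
$$\mathcal C(r)=\frac14\sum_{l\mid c}\mu(l)\sum_{d'\bmod 4c/l}\beta(ld')\,e\Big(\frac{-d'r}{4c/l}\Big).$$
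The inner sum is $O(c/l)$. It vanishes unless $c/l$ divides $r$, which holds for $4l$ classes $r\bmod 4c$. ∎

## 3. A bilinear estimate

**Proposition 5.** *Let $0\le r<q$ be integers. Suppose that $K\gg1$, $K+q\ll T^{-\varepsilon}N$ and $P\ge T^\delta$. Let $a(n)$ and $b(m)$ be supported on $n\asymp N$ and $m\asymp K$, with*
$$\sum|a(n)|^2\preccurlyeq N,\qquad\sum|b(m)|^4\preccurlyeq K.$$
*Let $w$ be a weight on this box. Let $\Phi$ be real, and suppose that $\partial_m\Phi\simeq n^{-1}m^{-1/2}$ has size $P/q$. Then*
$$\frac1{NK}\Big|\sum_{n\equiv m+r\,(q)}a(n)b(m)w(n,m)e(\Phi(n,m))\Big|^2\preccurlyeq\frac Nq+P^{7/10}\Big(\frac Kq\Big)^{11/10}+\frac{PK}{q^{3/2}}.$$

*Proof.* Note that $\sum|b(m)|^2\preccurlyeq K$.

We use a smooth form of van der Corput's inequality. Fix a smooth even $\eta_0\ge0$, supported in $[-1/2,1/2]$ with integral $1$, and put $\eta=\eta_0*\eta_0$. If $(z_t)_{t\in\mathbb Z}$ is supported in an interval of length $O(B)$, and $0<H\le B$, then
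$$\Big|\sum_tz_t\Big|^2\ll\frac BH\sum_{\ell\in\mathbb Z}\eta(\ell/H)\sum_tz_t\overline{z_{t-\ell}}.\tag{6}$$
To prove this, apply Cauchy's inequality to $\sum z_t=H^{-1}\int\sum_tz_t\eta_0((t-u)/H)\,du$. Neither $B$ nor $H$ needs to be at least $1$. The terms $\ell$ and $-\ell$ in (6) are complex conjugates.

Let $k\in\{1,2,3\}$, $D\gg1$ and $1\ll L\ll T^{-\varepsilon}K/q$. A *sum of type $(k,D,L)$* is an expression
$$\mathcal E=\frac1K\sum_{m,\ell}b(m)\overline{b(m+q\ell)}\sum_tW(m,\ell,t)\,e(\Psi(m,\ell,t)).$$
Here $W$ is a weight on $m\asymp K$, $\ell\asymp L$, $t\asymp D$, and
$$\Psi\simeq\ell\,(t\sqrt m)^{-1/k}\quad\text{has size }PL.$$
Below, a term $|\mathcal E'|$ or $|\mathcal E|$ is absent if the stated range for its length parameter is empty.

**Step 1: a recursion.** *Let $\mathcal E$ have type $(k,D,L)$ with $k\le2$, and let $0<H\ll T^{-\varepsilon}L$. Then*
$$|\mathcal E|^2\preccurlyeq\frac{PL^2}H\,(L+|\mathcal E'|)\tag{7}$$
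*for some sum $\mathcal E'$ of type $(k+1,L,L')$ with $L'\ll H$.*

Apply Poisson summation in $t$, followed by Lemma 1(b) with $\sigma=1/k$. There are $O(PL/D)$ relevant frequencies, all nonzero, and each carries the factor $D(PL)^{-1/2}$. Take the frequency with the largest contribution, and rename $\ell$ as $t$. This gives
$$|\mathcal E|\ll\frac{(PL)^{1/2}}K\Big|\sum_{m,t}b(m)\overline{b(m+qt)}\,W^*(m,t)\,e(\Psi^*(m,t))\Big|.$$
Here $t\asymp L$, and $\Psi^*\simeq t^{k/(k+1)}m^{-1/(2k+2)}$ has size $PL$.

Put $n=m+qt$ and remove $\overline{b(n)}$ by Cauchy's inequality. For each $n$, apply (6) with $B=L$ to
$$z_t=b(n-qt)\,W^*(n-qt,t)\,e(\Psi^*(n-qt,t)).$$
Sum over $n$ and return to the variable $m$. The term $\ell=0$ is $\preccurlyeq KL$.

For $\ell>0$ the coefficient is $b(m)\overline{b(m+q\ell)}$, and the phase is
$$\Psi^*(m,t)-\Psi^*(m+q\ell,t-\ell)=\ell\int_0^1(\partial_t\Psi^*-q\,\partial_m\Psi^*)(m+uq\ell,t-u\ell)\,du.$$
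Both $\ell/t$ and $qt/m$ are $O(T^{-\varepsilon})$. Hence this phase is $\simeq\ell(t\sqrt m)^{-1/(k+1)}$, and it has size $PL'$ when $\ell\asymp L'$. A smooth dyadic partition in $\ell$ now gives (7).

**Step 2: a mean value bound.** *If $\mathcal E$ has type $(k,D,L)$ and $PL\ll T^{-\varepsilon}K$, then*
$$\mathcal E\preccurlyeq LD^{1/2}+D(L/P)^{1/2}.\tag{8}$$

For each $\ell$ we have $\sum_m|b(m)b(m+q\ell)|^2\le\sum|b(m)|^4\preccurlyeq K$. By Cauchy's inequality it suffices to show that
$$\sum_m\Big|\sum_tW(m,\ell,t)e(\Psi(m,\ell,t))\Big|^2\preccurlyeq KD\Big(1+\frac D{PL}\Big).$$

Open the square. For $t\ne t'$, put $Y=PL|t-t'|/D$. The phase
$$\Psi(m,\ell,t)-\Psi(m,\ell,t')=\int_{t'}^t\partial_t\Psi(m,\ell,u)\,du$$
has first $m$-derivative of absolute value $\asymp Y/K=o(1)$, and $j$-th derivative $O(Y/K^j)$. Also $K\gg P\ge T^\delta$. By Lemma 1(a), the sum over $m$ is negligible unless $|t-t'|\preccurlyeq D/(PL)$. Counting the remaining pairs proves (8).

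**Step 3: iteration.** Let $\mathcal E$ have type $(2,D,L)$ with $PL\ll K$. Apply (7) with $H=T^{-\varepsilon}L$. Then (8) applies to $\mathcal E'$ and gives $\mathcal E'\preccurlyeq L^{3/2}$. Hence
$$\mathcal E\preccurlyeq P^{1/2}L^{5/4}.\tag{9}$$

Now let $\mathcal E$ have type $(1,D,L)$. Apply (7) with
$$H=\min(L^{4/5}P^{-2/5},\,K/P),$$
which is allowed because $P\ge T^\delta$. Since $PH\le K$, the bound (9) gives $\mathcal E'\preccurlyeq P^{1/2}H^{5/4}\le L$. Therefore $|\mathcal E|^2\preccurlyeq PL^3/H$, and so
$$\mathcal E\preccurlyeq P^{7/10}L^{11/10}+PL^{3/2}K^{-1/2}.\tag{10}$$

**Step 4: the bilinear form.** Remove $a(n)$ by Cauchy's inequality, and write $m=n-r-qt$. For fixed $n$, the variable $t\asymp N/q$ lies in an interval of length $O(K/q)$. Apply (6) with $B=K/q$ and $H=T^{-\varepsilon}B$, and sum over $n$. The term $\ell=0$ is $\preccurlyeq KN/q$.

For $\ell>0$ the phase is
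$$\Phi(n,m)-\Phi(n,m+q\ell)=-q\ell\int_0^1(\partial_m\Phi)(n,m+uq\ell)\,du,\qquad n=m+r+qt.$$
Since $K+q\ll T^{-\varepsilon}N$, this is $\simeq\ell(t\sqrt m)^{-1}$, of size $PL$ when $\ell\asymp L$.

So the left side in the proposition is $\preccurlyeq N/q+|\mathcal E|$, where $\mathcal E$ has type $(1,N/q,L)$ and $L\ll T^{-\varepsilon}K/q$. Now apply (10). ∎

## 4. The twisted sum

**Theorem 2.** *Let $T^{1/3}\le F\le T$ and $1\ll N\le F^{5/3}$. Let $s,s'$ be admissible and $\kappa\in\{0,1\}$. Let $w$ be a weight on $n\asymp N$, and let $f\simeq n^{1/4}$ have size $F$. Then*
$$S:=\sum_{n\equiv\kappa\,(4)}A_s(n)\overline{A_{s'}(n)}\,w(n)\,e(f(n))\preccurlyeq N^{7/8}F^{1/6}.$$

*Proof.* By (3) we have $S\preccurlyeq N$, which suffices if $N\le F^{4/3}$. Otherwise put $Q=N^{7/12}F^{-5/9}$. Then
$$Q\ge F^{2/9},\qquad N/Q^2\ge F^{5/6},\qquad Q^3F^2=N^{21/10}Q^{-3/5}=N^{7/4}F^{1/3}.\tag{11}$$
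We must show that $|S|^2\preccurlyeq Q^3F^2$. By (11), Lemma 3 applies to all moduli $c\le2Q$.

**Step 1: the delta method.** We use a form of the identity of [DFI]. Take a smooth $\omega_0\ge0$ supported in $[1,2]$, normalised so that $\sum_q\omega_0(q/Q)=Q$. Take a smooth even $\omega_1$ supported in $[-1,1]$, with $\omega_1(0)=1$. Put
$$\Delta(x,y)=\omega_0(x)\omega_1(y)-\omega_1(x)\omega_0(|y|).$$
Pairing the divisor $q$ of $h\ne0$ with $|h|/q$ shows that
$$\mathbf 1_{h=0}=\frac1Q\sum_{q\mid h}\Delta\Big(\frac qQ,\frac h{qQ}\Big)=\sum_{cr\le2Q}\frac1{crQ}\sum_{a\bmod c}^{*}e\Big(\frac{ah}c\Big)\Delta\Big(\frac{cr}Q,\frac h{crQ}\Big).$$
Hence, for $n\asymp N$ with $n\equiv\kappa\pmod 4$,
$$A_{s'}(n)=\sum_{cr\le2Q}\frac1{crQ}\sum_{a\bmod c}^{*}e\Big(\frac{-an}{4c}\Big)\sum_{n'\equiv\kappa\,(4)}A_{s'}(n')e\Big(\frac{an'}{4c}\Big)\Delta\Big(\frac{cr}Q,\frac{n'-n}{4crQ}\Big).$$

Apply Lemma 3 to the sum over $n'$, and substitute $x=n+4crQv$. The Jacobian cancels the factor $1/(crQ)$. After extracting $e(\pm\sqrt{mn}/2c)$, the remaining phase is
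$$\pm\sqrt m\,\big(\sqrt{n+4crQv}-\sqrt n\,\big)/2c.$$
Its $v$-derivative has size $rQ\sqrt{m/N}$. By Lemma 1(a), the $v$-integral is negligible unless $rQ\sqrt{m/N}\preccurlyeq1$. In that case it is inert in $(n,m)$.

Split into dyadic ranges $c\asymp C$ and $m\asymp K$, smoothly in $m$. Then
$$C\ll Q,\qquad K\preccurlyeq N/Q^2.\tag{12}$$
The number of relevant $r$ is $\preccurlyeq\varrho$, where
$$\varrho=\min\Big(\frac QC,\ \frac{N^{1/2}}{QK^{1/2}}\Big).$$

Sum over $r$, conjugate, and insert the result into $S$. We obtain $S=S_0+\sum_{C,K,\pm}S_{C,K}^\pm$, where
$$S_0=\sum_{c\le2Q}\frac Q{c^2}\sum_{a\bmod c}^{*}\overline{\vartheta_\gamma(\kappa,0)}\sum_{n\equiv\kappa\,(4)}A_s(n)e\Big(\frac{an}{4c}+f(n)\Big)V_c(n),$$
$$S^\pm_{C,K}=\frac\varrho{C^{1/2}(KN)^{1/4}}\sum_{c\asymp C}\sum_{a\bmod c}^{*}\ \sum_{n\equiv\kappa\,(4)}A_s(n)e\Big(\frac{an}{4c}+f(n)\Big)B_{a,c}(n),$$
$$B_{a,c}(n)=\sum_m\overline{\vartheta_\gamma(\kappa,m)A_{s'}(m)}\;e\Big(\frac{dm}{4c}\pm\frac{\sqrt{mn}}{2c}\Big)V_c(n,m).$$
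The functions $V_c$ are weights on $n\asymp N$, $m\asymp K$, and do not depend on $a$. Put $X=\sqrt{KN}/C$.

**Step 2: the range $X\ge T^{-\varepsilon}F$.** Remove $A_s(n)e(f(n))$ by Cauchy's inequality, and open the square.

We have $B_{a,c}^{(j)}\ll_j T^{O(1)}(X/N)^j$, and $X/N\preccurlyeq1/(CQ)\ll C^{-2}$. By Poisson summation, the cross term between $a/c$ and $a'/c'$ is negligible unless $\|a/c-a'/c'\|\preccurlyeq C^{-2}$. Each fraction has $\preccurlyeq1$ such partners. Therefore
$$|S_{C,K}^\pm|^2\preccurlyeq\frac{\varrho^2N}{C(KN)^{1/2}}\sum_{c\asymp C}\sum_{a\bmod c}^{*}\sum_n|B_{a,c}(n)|^2.$$

In $\sum_n|B_{a,c}(n)|^2$, the pair $m,m'$ has a phase of size $|m-m'|N^{1/2}/(CK^{1/2})$, whose derivative is $o(1)$. By (12) and Lemma 1(a), only pairs with $|m-m'|\preccurlyeq1$ contribute. So this sum is $\preccurlyeq NK$ by (3). Using $\varrho^2\le N/(Q^2K)$, we get
$$|S^\pm_{C,K}|^2\preccurlyeq\frac{N^3}{Q^2X}\preccurlyeq\frac{N^3}{Q^2F}=N^{11/6}F^{1/9}\le N^{7/4}F^{1/3}.$$

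**Step 3: the range $X<T^{-\varepsilon}F$.** For each $m$, apply Lemma 3 to the sum over $n$, and call the dual variable $n$ again. The term containing $W_0$ is negligible by Lemma 1(a), because $f$ dominates the phase.

In the other terms substitute $x=t^2$. The phase becomes $f(t^2)-yt$ with $y=(\pm\sqrt n\pm\sqrt m)/2c$. Apply Lemma 1(b) with $\sigma=-1/2$. It forces $|y|\asymp F/\sqrt N$, whereas $\sqrt m/c\asymp X/\sqrt N$ is much smaller. Hence only one sign of $\sqrt n$ contributes, and
$$n\asymp N':=C^2F^2/N.$$

The critical value is
$$\Phi(n,m)=g\Big(\frac{\sqrt n\pm\sqrt m}{2c}\Big),\qquad g(y)\simeq y^{-1}\text{ of size }F.$$
The amplitude is $C^{-1/2}(NN')^{-1/4}NF^{-1/2}=N/(CF)$.

Fix $n$ and $m$ modulo $4$, and sum over $a$ by Lemma 4(b). Then split according to $r\equiv n-m\pmod{4c}$. The sums over $c$ and $r$ together cost a factor $\preccurlyeq C^2$. Since $\varrho^2\le N^{1/2}/(CK^{1/2})$, we obtain
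$$S^\pm_{C,K}\preccurlyeq\frac N{FK^{1/2}}\Big|\sum_{n\equiv m+r\,(4c)}a(n)b(m)\,W(n,m)\,e(\Phi(n,m))\Big|$$
for some $c\asymp C$, some $r$, and some weight $W$. Here $a$ and $b$ are $A_s$ and $\overline{A_{s'}}$, restricted to $n\asymp N'$ and $m\asymp K$ in fixed classes modulo $4$.

We check the hypotheses of Proposition 5, with $q=4c$ and with $N'$ in place of $N$:

- The coefficient bounds follow from (3).
- We have $K/N'=X^2/F^2<T^{-2\varepsilon}$ and $q/N'\ll N/F^2\le F^{-1/3}$.
- Since $\sqrt{m/n}\ll T^{-\varepsilon}$, we have $\partial_m\Phi\simeq n^{-1}m^{-1/2}$, of size $X/K$. So we may take $P=(N/K)^{1/2}$, and $P\ge T^\delta$ by (11) and (12).

The proposition gives
$$\begin{aligned}|S^\pm_{C,K}|^2&\preccurlyeq C^2N\Big(\frac{CF^2}N+\Big(\frac NK\Big)^{7/20}\Big(\frac KC\Big)^{11/10}+\frac{(NK)^{1/2}}{C^{3/2}}\Big)\\&=C^3F^2+C^{9/10}N^{27/20}K^{3/4}+C^{1/2}N^{3/2}K^{1/2}\\&\preccurlyeq Q^3F^2+N^{21/10}Q^{-3/5}+N^2Q^{-1/2}.\end{aligned}$$
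The last term is at most the second, because $Q\le N$. By (11), the total is $\preccurlyeq Q^3F^2$.

**Step 4: the term $S_0$.** Transform the sum over $n$ as in Step 3, now with $m=0$ and $N'=c^2F^2/N\ge c$. By Cauchy's inequality and (3), the sum of $|A_s(n)|$ over $n\asymp N'$ in one class modulo $4c$ is $\preccurlyeq N'c^{-1/2}$. So Lemma 4(b) gives
$$S_0\preccurlyeq\sum_{c\le2Q}\frac Q{c^2}\cdot\frac N{cF}\cdot c\cdot\frac{N'}{c^{1/2}}=QF\sum_{c\le2Q}c^{-1/2}\ll Q^{3/2}F.$$
This completes the proof. ∎

## 5. Proof of Theorem 1

Longer intervals can be covered by shorter ones, so we may assume that $G=T^{5/26}$.

### 5.1. The Kuznetsov formula

Let $s_0=1/2+iU$ and $T<t_j\le T+G$. The approximate functional equation [IK, Theorem 5.3] gives
$$|L(\mathrm{sym}^2u_j,s_0)|\le2\Big|\sum_m\frac{\lambda_j(m^2)}{m^{s_0}}\,\frac1{2\pi i}\int_{(\varepsilon)}\frac{L_\infty(s_0+z)}{L_\infty(s_0)}\zeta(2s_0+2z)\,m^{-z}e^{z^2}\frac{dz}z\Big|,$$
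where $L_\infty(s)=\pi^{-3s/2}\Gamma(\frac s2)\Gamma(\frac s2+it_j)\Gamma(\frac s2-it_j)$.

On any fixed line $\Re z>0$, the gamma quotient is $\ll T^{(1+\varepsilon/2)\Re z}e^{O(|z|)}$. Insert a smooth dyadic partition in $m$. The ranges $m>T^{1+\varepsilon}$ and $|\Im z|>\log T$ are negligible. By Cauchy's inequality, it now suffices to prove
$$\sum_j\alpha_jh(t_j)\,\frac1M\Big|\sum_m\lambda_j(m^2)w(m)\Big|^2\preccurlyeq TG\tag{13}$$
for every weight $w$ on $m\asymp M$ with $1\ll M\preccurlyeq T$. Here
$$h(t)=h_0\Big(\frac{t-T}G\Big)+h_0\Big(\frac{t+T}G\Big),$$
where $h_0\ge0$ is a fixed even Schwartz function with compactly supported Fourier transform and $h_0\ge1$ on $[-1,1]$. All $t_j$ are real, so $h(t_j)\ge0$.

Add the nonnegative contribution of the continuous spectrum and apply the Kuznetsov formula [IK, Theorem 16.3]. The diagonal term is $\preccurlyeq TG$. The remaining term is
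$$\mathcal O=\frac1M\sum_{m,m'}\overline{w(m)}w(m')\sum_c\frac{S(m^2,m'^2;c)}c\,\mathcal H\Big(\frac{4\pi mm'}c\Big),$$
where
$$\mathcal H(x)=\frac{2i}\pi\int_{\mathbb R}\frac{J_{2it}(x)\,t\,h(t)}{\cosh\pi t}dt=\frac4{\pi^2}\int_0^\infty\cos(x\cosh\xi)\int_{\mathbb R}t\tanh(\pi t)h(t)\cos(2t\xi)\,dt\,d\xi.$$

Shifting the first integral to $\Im t=-3/8$ gives $\mathcal H(x)\ll T^2x^{3/4}$ for $x\le1$. By Weil's bound, the moduli $c>T^{100}$ therefore contribute $O(1)$.

For the other moduli, replace $\tanh\pi t$ by $\pm1$ in the part of $h$ centred at $\pm T$. The error is negligible, and we get
$$\mathcal H(x)=\int_0^\infty p(\xi)\cos(x\cosh\xi)\,d\xi,\qquad p(\xi)=TG\sum_\pm e^{\pm2iT\xi}p_\pm(G\xi).$$
Here $p$ is even, and the $p_\pm$ have bounded support and bounded derivatives. Integration by parts over the whole line shows that $\mathcal H(x)$ is negligible unless $x\gg TG$. We may therefore restrict to a smooth dyadic range
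$$c\asymp C,\qquad C\ll M^2/(TG)\preccurlyeq M/G.$$

### 5.2. Poisson summation

Open the Kloosterman sum, replace $b$ by $ab$, and use (1) with $x=2b+n$. This gives
$$\frac1c\sum_{b\bmod c}S(m^2,b^2;c)e\Big(\frac{bn}c\Big)=\frac1c\sum_{a\bmod c}^{*}\sum_{b\bmod c}e\Big(\frac{a(b^2+bn+m^2)}c\Big)=\upsilon_c(n^2-4m^2).$$

Apply Poisson summation in $m'$ modulo $c$, use the symmetry $n\to-n$, and write $n=2m+q$. The dyadic piece of $\mathcal O$ becomes
$$\sum_m\overline{w(m)}\sum_{c\asymp C}\frac1c\sum_{q\in\mathbb Z}\upsilon_c(q^2+4qm)\,I(m,q,c),$$
with the smooth cutoff in $c$ understood. Here
$$I=\int_0^\infty p(\xi)\,\Omega\Big(\frac Mc\big(4m\sinh^2\tfrac\xi2-q\big)\Big)d\xi,\qquad\Omega(v)=\frac1M\int w(y)\cos\Big(\frac{2\pi vy}M\Big)dy.$$
We may truncate $\Omega$ smoothly to $|v|\preccurlyeq1$. Since $c/M\preccurlyeq1/G$, only $q=0$ and $1\le q\ll M/G^2$ remain.

For $q=0$ the integrand is even, so we may integrate by parts over $\mathbb R$. This shows that $I$ is negligible unless $T\sqrt c/M\preccurlyeq1$, which forces $c\preccurlyeq1$. Then $I\preccurlyeq TG/M$, so these terms contribute $\preccurlyeq TG$.

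Now take a smooth dyadic range $q\asymp R$, with $1\ll R\ll M/G^2$. Substitute
$$\xi=\xi(v)=2\operatorname{arsinh}\sqrt{\frac{q+cv/M}{4m}},\qquad\xi'(v)\asymp\frac C{M^{3/2}R^{1/2}}.$$
By Lemma 1(a), $I$ is negligible unless
$$C\preccurlyeq M^{3/2}R^{1/2}/T.\tag{14}$$
Under (14), the factor $e^{\pm2iT(\xi(v)-\xi(0))}$ is inert in $(m,q,c)$. Also $\xi(0)=2\operatorname{artanh}(q/\sqrt l)$, where $l=q^2+4qm$. We are left with sums
$$\frac{TG}{M^{3/2}R^{1/2}}\sum_{m,q,c}\upsilon_c(l)\,e\big(\varphi(\sqrt l/q)\big)W(m,q,c),\qquad\varphi(t)=\pm\frac{2T}\pi\operatorname{artanh}\frac1t,$$
where $W$ is a weight.

Apply Lemma 2 to the sum over $c$. For each $m$, the equation $(q+2m)^2-y^2=4m^2$ has $\preccurlyeq1$ solutions. By (14), the terms with square $l$ therefore give an error $\preccurlyeq GM\preccurlyeq TG$.

Using (14) again for the factor $C^{1/2}$, it remains to show that
$$\mathcal D:=\frac{T^{1/2}G}{M^{3/4}R^{1/4}}\sum_{m,q}A_s(l)\,e\big(\varphi(\sqrt l/q)\big)W(m,q)\preccurlyeq TG\tag{15}$$
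for admissible $s$ and weights $W$ on $m\asymp M$, $q\asymp R$.

### 5.3. Passing to the twisted sum

Put $F=T(R/M)^{1/2}$. Then
$$T^{1/3}\le F\ll T/G=T^{21/26}.$$
We have $t=\sqrt l/q\asymp T/F\gg G$. On this range $\varphi\simeq t^{-1}$, and $\varphi$ has size $F$.

For fixed $q$, the sum over $m$ is a sum over $l\asymp RM$ with $l\equiv q^2\pmod{4q}$. For $l\equiv q^2\pmod4$, this condition is detected by
$$\frac1q\sum_{ck=q}\ \sum_{a\bmod c}^{*}e\Big(\frac{a(l-q^2)}{4c}\Big).$$
Since $c\ll R\ll\sqrt{RM}/G$, Lemma 3 applies to the sum over $l$. The term containing $W_0$ is negligible by Lemma 1(a). In the other terms, Lemma 4(a) evaluates the sum over $a$ as $(-1)^{kn}\sqrt{c/2}\,\upsilon_c(n)$, where $n$ is the dual variable.

In the integral, substitute $x=(ckt)^2$. The phase becomes $\varphi(t)\pm k\sqrt n\,t/2$, which does not depend on $c$. By Lemma 1(b) with $\sigma=1$, only one sign contributes, and only when
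$$n\asymp N_k:=\frac{F^4}{T^2k^2}.$$
The integral then equals $RMF^{-1/2}e(f_k(n))$ times a weight in $(n,c)$. Here $f_k\simeq n^{1/4}$ has size $F$ and is independent of $c$. Collecting factors,
$$\mathcal D=\frac{TG}{F^{3/2}}\sum_k\Big(\frac kR\Big)^{1/2}\sum_n(-1)^{kn}A_s(n)e(f_k(n))\sum_c\upsilon_c(n)W_k(n,c).$$
Here $W_k$ is a weight on $n\asymp N_k$, $c\asymp R/k$, and only $k\ll R$ with $N_k\gg1$ occur.

Apply Lemma 2 to the sum over $c$. By (3), the error from square $n$ is
$$\preccurlyeq\frac{TG}{F^{3/2}}\sum_k\Big(\frac Rk\Big)^{1/2}N_k^{1/2}\ll G(RF)^{1/2}\preccurlyeq TG.$$

In the integral term of Lemma 2, the factor $(R/k)^{1/2}$ cancels $(k/R)^{1/2}$. Splitting into $n\equiv0,1\pmod4$ makes $(-1)^{kn}$ constant and leaves sums of the form treated in Theorem 2. Since $T\gg F^{26/21}$, we have
$$N_k\le N_1=F^4/T^2\ll F^{32/21}.$$
In particular $N_k\le F^{5/3}$, so Theorem 2 applies. It gives
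$$\mathcal D\preccurlyeq TG+\frac{TG}{F^{3/2}}\sum_kN_k^{7/8}F^{1/6}\ll TG\big(1+N_1^{7/8}F^{-4/3}\big)\ll TG,$$
because $\frac{32}{21}\cdot\frac78=\frac43$. This proves (15), hence (13), and hence Theorem 1. ∎
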